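\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{A gradient estimate for the volume-preserving flow\\ by powers of the $m^{\text{th}}$ mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cabezas-Rivas and Sinestrari showed that the volume-preserving flow by a power of the $m^{\text{th}}$ mean curvature takes a sufficiently pinched closed hypersurface to a round sphere, exponentially fast. We give a short proof of their theorem. It rests on a scale-invariant gradient estimate for the radii of curvature, which yields the upper and the lower curvature bound at once. Apart from short time existence, the only result on parabolic equations that we use is the scalar maximum principle.
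\end{abstract}

\section{Introduction and main result}

Fix $n\ge2$ and a smooth immersion $X_0:M\to\R^{n+1}$ of a compact, connected, oriented $n$-manifold without boundary. We study the problem
\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=\big(h(t)-\sigma\big)N_t,\qquad X(\cdot,0)=X_0,
\end{equation}
with the following notation:
\begin{itemize}
\item $N_t$ is the unit normal of $M_t=X(M,t)$, pointing outward whenever $M_t$ bounds a domain, and $\kappa_1,\dots,\kappa_n$ are the principal curvatures;
\item $\sigma=H_m^\beta$, where $H_m=\binom nm^{-1}\sum_{i_1<\dots<i_m}\kappa_{i_1}\cdots\kappa_{i_m}$ is the $m^{\text{th}}$ mean curvature;
\item $h(t)=|M_t|^{-1}\int_M\sigma\,d\mu_t$ is the mean value of $\sigma$ over $M_t$.
\end{itemize}
The enclosed volume has derivative $\int_M(h-\sigma)\,d\mu_t=0$, so it is constant. Write $H=\sum_i\kappa_i$ and $K=\prod_i\kappa_i$. Our aim is a simple proof of the following theorem of Cabezas-Rivas and Sinestrari \cite{CS}.

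\begin{theorem}\label{main}
Let $m\in\{1,\dots,n\}$ and $\beta>1/m$. There is a constant $C_*\in(0,n^{-n})$, depending only on $n,m,\beta$, such that for every $X_0$ satisfying
\begin{equation}\label{pinch}
K>C_*H^n>0
\end{equation}
at all points, problem \eqref{flow} has a unique smooth solution, and:
\begin{itemize}
\item[\rm(a)] condition \eqref{pinch} is preserved;
\item[\rm(b)] the solution is defined on $[0,\infty)$;
\item[\rm(c)] as $t\to\infty$, $M_t$ converges exponentially in $C^\infty$ to a round sphere which bounds the same volume as $M_0$.
\end{itemize}
\end{theorem}

The first result of this kind is Huisken's theorem \cite{Hu87} for $\sigma=H$, which McCoy \cite{Mc05} extended to many speeds of degree one. In Theorem \ref{main} the degree is
\[
p:=m\beta>1,
\]
and the equation degenerates where the curvature is small. After showing that \eqref{pinch} is preserved, the proof in \cite{CS} controls the inner and outer radii and bounds the speed from above by Tso's method \cite{Tso}. It then obtains regularity on finite time intervals from theorems of Krylov--Safonov and Caffarelli. Degeneration as $t\to\infty$ is excluded with the help of an Alexandrov--Fenchel inequality and the DiBenedetto--Friedman estimate for porous medium equations.

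Later work has removed the porous medium theory. For pinched hypersurfaces and more general speeds, McCoy \cite{Mc17} and Guo \cite{Guo} bound the speed from below using ideas of Smoczyk \cite{Sm} and Andrews--McCoy \cite{AM}. For functions of $H$, Bertini and Sinestrari \cite{BS1} obtain such a bound directly from the maximum principle. The pinching hypothesis has been removed as well: long time existence holds for all uniformly convex data \cite{BS2,AW}, and Andrews and Wei \cite{AW} prove smooth convergence to a sphere by means of mixed volumes and curvature measures. To our knowledge, every existing proof of Theorem \ref{main} needs four ingredients besides the pinching estimate: control of the inner and outer radii, Tso's upper bound, a separate argument for the lower bound, and H\"older regularity theory for fully nonlinear equations.

We replace all four by one estimate. Parametrize $M_t$ by its normal. Let $r$ be the tensor on $\Sn$ whose eigenvalues are the radii of curvature, and let $\rho$ be their mean. We show that strong pinching implies
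\begin{equation}\label{key}
|\nabla r|\le L\rho,
\end{equation}
with $L$ independent of time. This inequality is scale invariant, and it is proved before any bound on the curvature is known. No estimate of $h$ is needed either, because $h$ is absent from the equation for $\nabla r$ and has the favorable sign in the equation for $\rho$. Since $\Sn$ has diameter $\pi$, \eqref{key} gives $\max\rho\le e^{\pi L}\min\rho$, and the volume constraint then bounds the curvatures on both sides. Moreover, \eqref{key} controls third derivatives of the support function, so the $C^{2,\alpha}$ estimate is bypassed.

Several elements of the argument are borrowed. The evolution equation for $r$ is well known \cite{AMZ,AW}. The quotient $K/H^n$ was used in \cite{Ch,Sch,CS}, and we treat it by perturbation from the umbilic case, in the spirit of \cite{AM}. It was also observed in \cite{AM}, through a Cordes--Nirenberg estimate, that strong pinching can take the place of concavity in the regularity theory. The idea of estimating the gradient of the curvature with the good term in a pinching inequality, and then comparing curvatures at different points, is due to Hamilton \cite{Ha} and Huisken \cite{Hu84}. A version for mean curvature flow close to ours is \cite[Theorem 6.1]{HS}. Higher derivatives are handled by Bernstein's method, as in \cite{Shi}. What we add is the observation that \eqref{key} holds a priori for the fully nonlinear flow \eqref{flow} and makes the other estimates unnecessary. As in \cite{CS}, the constant $C_*$ is not explicit, and we do not claim that the two proofs produce the same value.

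\section{Preliminaries}

We call a hypersurface \emph{uniformly convex} if all its principal curvatures are positive. Under \eqref{pinch}, the second fundamental form of $X_0$ is nondegenerate. It is definite at a point farthest from the origin, and hence everywhere. By Hadamard's theorem, $X_0$ is then an embedding onto the boundary of a convex body, and its Gauss map is a diffeomorphism. In particular $M_0$ is uniformly convex.

\subsection{The support function}

Throughout, $g$ and $\nabla$ are the metric and the connection of the unit sphere $\Sn$. They do not depend on time. Tensors are written in orthonormal frames, and repeated indices are summed.

We recall some standard facts (see \cite[\S2.5]{Schn}). If $\Omega$ is a convex body with smooth, uniformly convex boundary, its support function $u(z)=\max_{x\in\Omega}\langle x,z\rangle$ is smooth on $\Sn$. The inverse of the Gauss map is $Y(z)=u(z)z+\nabla u(z)$, and its differential
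\[
r=\nabla^2u+ug
\]
has eigenvalues $1/\kappa_i$. Conversely, every smooth $u$ with $r>0$ arises in this way. We set
\[
\rho=\frac1n\tr r,\qquad \mathring r=r-\rho g,
\]
and denote the trace-free part of any other symmetric matrix in the same manner. The Ricci identities on $\Sn$ show that $\nabla r$ is totally symmetric and that
\begin{equation}\label{comm}
\nabla_i\nabla_jr_{kl}=\nabla_k\nabla_lr_{ij}+g_{ij}r_{kl}-g_{kl}r_{ij}+g_{il}r_{jk}-g_{jk}r_{il}.
\end{equation}
The symmetry of $\nabla r$ gives $\dv r=n\nabla\rho$, that is,
\begin{equation}\label{codazzi}
\dv\mathring r=(n-1)\nabla\rho.
\end{equation}

For a smooth function $F$ on the cone $\mathcal S_+$ of positive definite symmetric matrices, $\dot F$ denotes its gradient, a symmetric matrix, and $\ddot F$ its Hessian, a bilinear form. The speed is $\sigma=-\Phi(r)$, where
\[
\Phi(r)=-H_m(r^{-1})^\beta.
\]
The function $\Phi$ is smooth on $\mathcal S_+$, invariant under $O(n)$, and homogeneous of degree $-p$. If $r$ is diagonal, then so is $\dot\Phi(r)$, with entries $\kappa_i^2\,\partial\sigma/\partial\kappa_i>0$. Thus $\dot\Phi(r)$ is positive definite and commutes with $r$. By Euler's relation,
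\begin{equation}\label{euler}
\dot\Phi^{ij}r_{ij}=p\sigma,\qquad \dot\Phi(I)=\frac pn I.
\end{equation}

\subsection{Comparison with balls}

The volume constraint will enter through the following form of Blaschke's rolling theorem.

\begin{lemma}\label{balls}
If $R_1g\le r\le R_2g$ on $\Sn$ for positive constants $R_1,R_2$, then $\Omega$ contains a ball of radius $R_1$ and lies in a ball of radius $R_2$.
\end{lemma}

\begin{proof}
Fix $z_0\in\Sn$ and move the origin to $Y(z_0)$. This leaves $r$ unchanged and makes $u$ and $\nabla u$ vanish at $z_0$. Along a unit speed geodesic $\gamma$ starting at $z_0$, the function $y=u\circ\gamma$ solves $y''+y=r(\gamma',\gamma')$, so
\[
u(\gamma(\theta))=\int_0^\theta\sin(\theta-s)\,r\big(\gamma'(s),\gamma'(s)\big)\,ds.
\]
For $\theta\le\pi$ the kernel is nonnegative and has integral $1-\cos\theta$. Hence
\[
R_1\big(1-\langle z,z_0\rangle\big)\le u(z)\le R_2\big(1-\langle z,z_0\rangle\big)\qquad\text{for all }z\in\Sn.
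\]
The two bounds are the support functions of balls of radii $R_1$ and $R_2$.
\end{proof}

\section{Short time existence and evolution equations}

We quote the standard local existence result. See \cite[\S7]{Mc05} for the argument, and \cite[\S2]{BS2} for the statement for our speeds.

\begin{theorem}\label{short}
If $X_0$ is a smooth, uniformly convex embedding, then \eqref{flow} has a unique smooth solution on some interval $[0,t_0)$ with $t_0>0$.
\end{theorem}

Any smooth family of uniformly convex embeddings can be written as $X(\cdot,t)=Y(\cdot,t)\circ N_t$, and then $\partial_tX=(\partial_tu)N_t+\nabla\partial_tu+r(\partial_tN_t)$. Separating normal and tangential parts, we see that \eqref{flow} is equivalent to
\begin{align}
\partial_tu&=h+\Phi(r)=h-\sigma,\label{scalar}\\
\partial_tN_t&=Z(\cdot,t)\circ N_t,\qquad Z:=r^{-1}\nabla\sigma.\label{ode}
\end{align}
Equation \eqref{scalar} involves $u$ alone. Once it is solved, \eqref{ode} is an ordinary differential equation on a compact manifold, and it determines diffeomorphisms $N_t:M\to\Sn$ on the same time interval. From now on, $[0,T)$ is the maximal interval on which \eqref{scalar} has a smooth solution with $r>0$. We put
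\[
a=\dot\Phi(r),\qquad \PP=\partial_t-a^{ij}\nabla_i\nabla_j.
\]
As usual, $*$ stands for a contraction of a tensor product.

\begin{lemma}\label{evol}
The tensor $r$ satisfies
\begin{equation}\label{evr}
\PP r_{ij}=\ddot\Phi(\nabla_ir,\nabla_jr)-(\tr a)\,r_{ij}+\big(h+(p-1)\sigma\big)g_{ij}.
\end{equation}
For $\ell\ge1$, $\PP\nabla^\ell r$ is a finite sum of terms
\begin{equation}\label{terms}
\psi(r)*\nabla^{i_1}r*\dots*\nabla^{i_q}r,\qquad 1\le i_s\le\ell+1,\quad \sum_{s=1}^q i_s\in\{\ell,\ell+2\}.
\end{equation}
Each $\psi$ is a smooth tensor-valued function on $\mathcal S_+$, homogeneous of degree $-p-q$ and determined by $n,m,\beta,\ell$. In particular, $h$ does not occur in \eqref{terms}.
\end{lemma}

\begin{proof}
By \eqref{scalar},
\[
\partial_tr_{ij}=a^{kl}\nabla_i\nabla_jr_{kl}+\ddot\Phi(\nabla_ir,\nabla_jr)+(h-\sigma)g_{ij}.
\]
Insert \eqref{comm}. The contributions of its last two terms cancel, because $a$ commutes with $r$. Then \eqref{euler} gives \eqref{evr}.

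Now apply $\nabla^\ell$ to \eqref{evr}. The term $hg$ disappears. The other terms on the right have the form $\psi(r)*\nabla r*\nabla r$ with $\psi$ of degree $-p-2$, or $\psi(r)$ with $\psi$ of degree $-p$. Each differentiation either raises the order of one factor, or lowers the degree of $\psi$ by one and creates a factor $\nabla r$. So these terms produce only terms of type \eqref{terms}. The same is true for $a^{ij}\nabla_i\nabla_jr$ when at least one derivative falls on $a$. Finally, $a^{ij}(\nabla^\ell\nabla_i\nabla_jr-\nabla_i\nabla_j\nabla^\ell r)$ is a sum of terms $a*\nabla^\ell r$, since the curvature of $\Sn$ is constant.
\end{proof}

We write $w_\ell=|\nabla^\ell r|^2$, so that
\begin{equation}\label{evw}
\PP w_\ell=-2a^{ij}\langle\nabla_i\nabla^\ell r,\nabla_j\nabla^\ell r\rangle+2\langle\nabla^\ell r,\PP\nabla^\ell r\rangle.
\end{equation}
These functions will be estimated with the maximum principle in the following form.

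\begin{lemma}\label{mp}
Let $w\ge0$ and $\varphi$ be smooth on $\Sn\times[0,t_1]$, where $t_1<T$. If $we^\varphi$ attains a positive maximum at a point with $t>0$, then at that point
\[
0\le\frac{\PP w}{w}+\PP\varphi+a^{ij}\nabla_i\varphi\nabla_j\varphi.
\]
\end{lemma}

\begin{proof}
At the maximum, $\PP(\log w+\varphi)\ge0$ and $\nabla\log w=-\nabla\varphi$. It remains to use $\PP\log w=\PP w/w+a^{ij}\nabla_i\log w\,\nabla_j\log w$.
\end{proof}

\section{The pinching estimate}

We measure the pinching by
\[
f(r)=\log\frac{H^n}{n^nK}=\log\det r+n\log\frac{\tr(r^{-1})}{n}.
\]
This function is smooth on $\mathcal S_+$ and homogeneous of degree zero. It is nonnegative by the arithmetic-geometric mean inequality. Since $\dot f^{ij}r_{ij}=0$, the chain rule and \eqref{evr} give
\begin{equation}\label{evf}
\PP f=-Q(r,\nabla r)+\big(h+(p-1)\sigma\big)\tr\dot f.
\end{equation}
Here, for a totally symmetric $3$-tensor $S$ with slices $S_i=(S_{ijk})_{j,k}$, we have set
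\[
Q(r,S)=\dot\Phi^{ij}\,\ddot f(S_i,S_j)-\dot f^{ij}\,\ddot\Phi(S_i,S_j).
\]
Near an umbilic point, the signs of both terms in \eqref{evf} can be read off from a Taylor expansion.

\begin{lemma}\label{alg}
There are $\delta_0,c_0>0$, depending only on $n,m,\beta$, such that every $r\in\mathcal S_+$ with $f(r)\le\delta_0$ satisfies:
\begin{itemize}
\item[\rm(i)] $\frac12\rho I\le r\le2\rho I$;
\item[\rm(ii)] $|\mathring r|^2\le4\rho^2f$, \quad $\rho^2|\dot f|^2\le4f$, \quad $\rho\tr\dot f\le-f$;
\item[\rm(iii)] $Q(r,S)\ge c_0\,\rho^{-p-3}|S|^2$ for every totally symmetric $3$-tensor $S$.
\end{itemize}
\end{lemma}

\begin{proof}
By homogeneity we may assume $\rho=1$, so that $r=I+\mathring r$. The numbers $x_i=n\kappa_i/H$ have sum $n$ and product $e^{-f}$. On the compact simplex $\{x_i\ge0,\ \sum x_i=n\}$, the product equals $1$ only at $(1,\dots,1)$. Hence $f(r)\to0$ forces all ratios $\kappa_i/\kappa_j$ to tend to $1$, and so $r\to I$. It therefore suffices to prove (i)--(iii) for $r$ near $I$, where (i) is clear.

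For a small symmetric matrix $B$ we have
\begin{align*}
\log\det(I+B)&=\tr B-\tfrac12|B|^2+O(|B|^3),\\
n\log\frac{\tr\big((I+B)^{-1}\big)}{n}&=-\tr B+|B|^2-\tfrac1{2n}(\tr B)^2+O(|B|^3).
\end{align*}
Adding these, we find $\dot f(I)=0$ and $\ddot f(I)(B,B)=|\mathring B|^2$. Consequently
\[
f(r)=\tfrac12|\mathring r|^2+O(|\mathring r|^3),\qquad \dot f(r)=\mathring r+O(|\mathring r|^2).
\]
The relation $\dot f^{ij}r_{ij}=0$ then gives $\tr\dot f=-\dot f^{ij}\mathring r_{ij}=-|\mathring r|^2+O(|\mathring r|^3)$. This proves (ii) near $I$.

By \eqref{euler}, $Q(I,S)=\frac pn\sum_i|\mathring S_i|^2$. If this vanishes, then $S_{ijk}=v_i\delta_{jk}$ for some vector $v$. Symmetry gives $v_i\delta_{jk}=v_j\delta_{ik}$, and choosing $j=k\ne i$, which is possible as $n\ge2$, shows that $v=0$. Thus $Q(I,\cdot)$ is positive definite on totally symmetric tensors. By continuity, (iii) holds near $I$.
\end{proof}

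\begin{proposition}\label{preserved}
If $f<\delta_0$ everywhere at $t=0$, then $\max_{\Sn}f(\cdot,t)$ is nonincreasing on $[0,T)$, and
\begin{equation}\label{ineqf}
\PP f\le-c_0\,\rho^{-p-3}|\nabla r|^2-(p-1)\frac\sigma\rho\,f\qquad\text{on }\Sn\times[0,T).
\end{equation}
\end{proposition}

\begin{proof}
As long as $f\le\delta_0$, inequality \eqref{ineqf} follows from \eqref{evf}, Lemma \ref{alg} and $h>0$. In particular $\PP f\le0$, so $\max f$ does not increase during this time. Hence it never reaches $\delta_0$.
\end{proof}

\section{The gradient estimate and its consequences}

We come to the main step. The gradient term in \eqref{ineqf} keeps its strength as $f\to0$, whereas $\dot f$ tends to zero. Under strong pinching we can therefore use a large multiple of $f$ as the weight in Lemma \ref{mp} at a bounded cost.

\begin{theorem}\label{gradient}
There is $\delta\in(0,\delta_0]$, depending only on $n,m,\beta$, such that if $f<\delta$ everywhere at $t=0$, then
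\[
|\nabla r|\le L\rho\qquad\text{on }\Sn\times[0,T),
\]
where $L$ depends only on $n,m,\beta$ and $M_0$.
\end{theorem}

\begin{proof}
Let $\Lambda>0$ be a number to be chosen, and put $\delta=\min\{\delta_0,\Lambda^{-2}\}$. By Proposition \ref{preserved}, $f<\delta$ on $[0,T)$. In this proof $\lambda$, $C$ and $C_1$ are positive constants depending only on $n,m,\beta$, and \emph{not on $\Lambda$}. Set
\[
G=\rho^{-2}|\nabla r|^2=\rho^{-2}w_1.
\]

By Lemma \ref{alg}(i), $r/\rho$ stays in a fixed compact subset of $\mathcal S_+$. Homogeneity then gives $\lambda g\le\rho^{p+1}a\le Cg$, and \eqref{terms} with $\ell=1$ gives
\[
\rho^{p+1}|\PP\nabla r|\le C\big(|\nabla r|+\rho^{-1}|\nabla r|\,|\nabla^2r|+\rho^{-2}|\nabla r|^3\big).
\]
From \eqref{evw} and Young's inequality we obtain
\begin{equation}\label{g1}
\rho^{p+1}\PP w_1\le-2\lambda w_2+C\big(w_1+\sqrt{Gw_1w_2}+Gw_1\big)\le C(1+G)\,w_1.
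\end{equation}
Next, take the trace of \eqref{evr} and discard the positive term $h+(p-1)\sigma$. This yields
\begin{equation}\label{g2}
\rho^{p+1}\PP\log\rho\ge\rho^{p}\,\PP\rho\ge-C(1+G).
\end{equation}

Let $\varphi=\Lambda f-2\log\rho$, so that $w_1e^\varphi=Ge^{\Lambda f}$. By \eqref{ineqf} and \eqref{g2},
\begin{equation}\label{g3}
\rho^{p+1}\PP\varphi\le-\Lambda c_0G+C(1+G).
\end{equation}
Lemma \ref{alg}(ii) gives $|\nabla f|\le|\dot f|\,|\nabla r|\le2\sqrt{\delta G}$, and we also have $|\nabla\log\rho|\le\sqrt G$. Since $\Lambda\sqrt\delta\le1$, it follows that $|\nabla\varphi|\le4\sqrt G$, and so
\begin{equation}\label{g4}
\rho^{p+1}a^{ij}\nabla_i\varphi\nabla_j\varphi\le CG.
\end{equation}

Fix $t_1<T$, and suppose that $Ge^{\Lambda f}$ attains a positive maximum over $\Sn\times[0,t_1]$ at a positive time. At that point, Lemma \ref{mp} combined with \eqref{g1}, \eqref{g3} and \eqref{g4} gives
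\[
0\le C_1(1+G)-\Lambda c_0G.
\]
As $C_1$ does not depend on $\Lambda$, we may choose $\Lambda=2C_1/c_0$. This fixes $\delta$, and shows that $G\le1$ at the maximum point. Since $0\le f<\delta$, we conclude that in every case
\[
G\le e^{\Lambda\delta}\max\Big\{1,\ \max_{\Sn}G(\cdot,0)\Big\}=:L^2
\]
on $\Sn\times[0,t_1]$. The bound is independent of $t_1$.
\end{proof}

We now define the constant in Theorem \ref{main} to be
\[
C_*=n^{-n}e^{-\delta},
\]
and assume from here on that $X_0$ satisfies \eqref{pinch}. On a uniformly convex hypersurface, \eqref{pinch} says exactly that $f<\delta$. By Proposition \ref{preserved}, it holds on all of $[0,T)$.

\begin{corollary}\label{bounds}
Let $R$ be the radius of a ball whose volume is the one enclosed by $M_0$. Then
\[
\tfrac14e^{-\pi L}R\,g\le r\le4e^{\pi L}R\,g,\qquad |\nabla r|\le2Le^{\pi L}R\qquad\text{on }\Sn\times[0,T).
\]
\end{corollary}

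\begin{proof}
Fix a time $t$. Since $|\nabla\log\rho|\le L$ and $\Sn$ has diameter $\pi$, we have $\max\rho\le e^{\pi L}\min\rho$. By Lemma \ref{alg}(i), we can apply Lemma \ref{balls} with $R_1=\frac12\min\rho$ and $R_2=2\max\rho$. The enclosed volume is constant, so $R_1\le R\le R_2$. Therefore
\[
\tfrac12e^{-\pi L}R\le\rho\le2e^{\pi L}R.
\]
The assertions follow from Lemma \ref{alg}(i) and Theorem \ref{gradient}.
\end{proof}

\section{Long time existence}

In the remaining sections, constants may depend on $n,m,\beta$, on $X_0$ and on the order of differentiation, but never on $t$ or $T$. By Corollary \ref{bounds}, $r$ stays in a compact subset of $\mathcal S_+$. Hence $\lambda g\le a\le Cg$ for some $\lambda>0$, and the coefficients $\psi(r)$ in \eqref{terms} are bounded.

\begin{proposition}\label{higher}
For every $\ell\ge1$, the function $w_\ell=|\nabla^\ell r|^2$ is bounded on $\Sn\times[0,T)$.
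\end{proposition}

\begin{proof}
The case $\ell=1$ is contained in Corollary \ref{bounds}. Let $\ell\ge2$, and suppose that $w_1,\dots,w_{\ell-1}$ are bounded.

We inspect the terms \eqref{terms}. If a term of $\PP\nabla^\ell r$ contains $\nabla^{\ell+1}r$, then the only other derivative of $r$ in it is one factor $\nabla r$. The remaining terms contain at most two factors $\nabla^\ell r$, because $3\ell>\ell+2$. A term of $\PP\nabla^{\ell-1}r$ contains no factor of order greater than $\ell$, and at most one of order $\ell$, because $2\ell>\ell+1$. Thus
\[
|\PP\nabla^\ell r|\le C\big(1+w_\ell+w_{\ell+1}^{1/2}\big),\qquad |\PP\nabla^{\ell-1}r|\le C\big(1+w_\ell^{1/2}\big).
\]
Using \eqref{evw}, Young's inequality and $|\nabla w_{\ell-1}|^2\le4w_{\ell-1}w_\ell$, we find $C_2>0$ such that
\begin{gather*}
\PP w_\ell\le C_2\big(1+w_\ell^{3/2}\big),\qquad \PP w_{\ell-1}\le C_2-\lambda w_\ell,\\
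a^{ij}\nabla_iw_{\ell-1}\nabla_jw_{\ell-1}\le C_2w_\ell.
\end{gather*}
Let $\eta=\lambda/(2C_2)$ and $\varphi=\eta w_{\ell-1}$. Suppose that $w_\ell e^\varphi$ attains a positive maximum over $\Sn\times[0,t_1]$ at a positive time. At that point Lemma \ref{mp} gives
\[
0\le C_2\big(w_\ell^{-1}+w_\ell^{1/2}+\eta\big)-\tfrac12\eta\lambda\,w_\ell,
\]
which bounds $w_\ell$ there independently of $t_1$. Since $\varphi$ is bounded and the initial hypersurface is smooth, $w_\ell$ is bounded on $\Sn\times[0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (a) and (b)]
By Corollary \ref{bounds} and Proposition \ref{higher}, $\sigma$ is bounded in every $C^\ell(\Sn)$. Since $h$ is a mean value of $\sigma$, the same is true of $\partial_tu=h-\sigma$. If $T$ were finite, $u(\cdot,t)$ would converge in $C^\infty$ as $t\to T$, and the limit would have $r>0$ by Corollary \ref{bounds}. Theorem \ref{short} would then continue the solution beyond $T$. The continuation is smooth across $t=T$, because \eqref{scalar} expresses time derivatives through space derivatives. This contradicts maximality, so $T=\infty$.

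We have already seen that \eqref{pinch} holds on $[0,T)$. As every $M_t$ is uniformly convex, the local uniqueness in Theorem \ref{short} applies at each time and gives uniqueness on $[0,\infty)$.
\end{proof}

\section{Convergence to a round sphere}

It remains to use the last term in \eqref{ineqf}. We also need the standard interpolation inequality
\begin{equation}\label{interp}
\|E\|_{C^\ell}^2\le C_\ell\,\|E\|_{C^0}\|E\|_{C^{2\ell}},
\end{equation}
valid for smooth tensor fields $E$ of a given type on $\Sn$.

\begin{proof}[Proof of Theorem \ref{main}, part (c)]
By Corollary \ref{bounds} and $p>1$, there is $\omega>0$ with $(p-1)\sigma/\rho\ge4\omega$ at all times. Then $\PP f\le-4\omega f$ by \eqref{ineqf}, and the maximum principle gives $f\le\delta e^{-4\omega t}$. Lemma \ref{alg}(ii) yields $|\mathring r|\le Ce^{-2\omega t}$. From \eqref{interp} and Proposition \ref{higher} we deduce
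\[
\|\mathring r\|_{C^\ell}\le C_\ell e^{-\omega t}\qquad\text{for every }\ell\ge0.
\]
By \eqref{codazzi}, the same estimates hold for $\nabla\rho$. They therefore hold for $\nabla r$, and for $\nabla\sigma=-a^{ij}\nabla r_{ij}$. Since $\min\sigma\le h\le\max\sigma$, we also have $|h-\sigma|\le\pi\max|\nabla\sigma|$. In the notation of \eqref{scalar} and \eqref{ode}, we have shown that
\begin{equation}\label{decay}
\|\partial_tu\|_{C^\ell}+\|Z\|_{C^\ell}\le C_\ell e^{-\omega t}\qquad\text{for every }\ell\ge0.
\end{equation}

Integrating in time, we see that $u$, and with it $Y$, converges exponentially in every $C^\ell$. The limit has $r>0$, $\mathring r=0$ and $\nabla\rho=0$. By Lemma \ref{balls} with $R_1=R_2$, it is the support function of a ball. This ball has radius $R$, because the volume is preserved.

Finally, we check that the original parametrizations $X(\cdot,t)=Y(\cdot,t)\circ N_t$ converge as well. Regard $N_t$ as a map into $\R^{n+1}$, and let $D$ denote differentiation in a fixed finite family of charts of $M$. If the derivatives of $N_t$ of order less than $\ell$ are bounded, then \eqref{ode} and \eqref{decay} give
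\[
|\partial_tD^\ell N_t|\le C_\ell e^{-\omega t}\big(1+|D^\ell N_t|\big).
\]
By Gronwall's inequality and induction, every $D^\ell N_t$ is bounded and converges exponentially. The logarithm of the Jacobian of $N_t$ has time derivative $(\dv Z)\circ N_t$, so it stays bounded. Hence the limit of $N_t$ is a local diffeomorphism of $M$ onto the simply connected manifold $\Sn$, and thus a diffeomorphism. We conclude that $X(\cdot,t)$ converges exponentially in $C^\infty$ to an embedding whose image is a round sphere of radius $R$.
\end{proof}

\end{document}
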